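\documentclass[11pt,fleqn]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LRIS}{\mathcal{L}_{\mathcal{RIS}}}
\newcommand{\SATX}{\mathit{SAT}_{\mathcal{X}}}
\newcommand{\un}{\mathit{un}}
\newcommand{\pair}{\mathit{pair}}
\newcommand{\nm}{\mathit{nomatch}}
\newcommand{\ind}{\mathit{ind}}
\newcommand{\tg}{\mathit{tag}}
\newcommand{\valid}{\mathit{valid}}
\newcommand{\each}{\mathsf{foreach}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Mid}{\mathsf{Mid}}
\newcommand{\Bot}{\mathsf{Bot}}
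\newcommand{\sel}[2]{\{#1\mid #2\}}
\newcommand{\ris}[3]{\{#1\mid #2\bullet #3\}}
\newcommand{\tup}[1]{\langle #1\rangle}

\title{The Exact Limits of Decidability\\ for Restricted Intensional Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Restricted Intensional Sets (RIS) are set comprehensions over finite domains whose filters and patterns come from a parameter theory $\X$. Cristi\'a and Rossi gave a decision procedure for the RIS formulas that pass a syntactic test, called admissibility. We replace that test by a necessary and sufficient condition. The \emph{skeleton} of a formula is obtained by turning its filters and element terms into symbols, and it is \emph{bounded} if its minimal solutions have bounded size. For every skeleton and every decidable $\X$ with acyclic ordered pairs, we prove a dichotomy for the formulas with that skeleton, conjoined with restricted universal quantifiers. If the skeleton is bounded, satisfiability reduces in polynomial time to satisfiability in $\X$. Otherwise it is undecidable. Boundedness is itself decidable, and 2EXPTIME-complete. It holds for all formulas that are well typed in the sense of Z or B, and it characterizes the conjunctions of constraints that can be reduced to finitely many solved forms. Finally, when no quantifiers are added, we give a decidable characterization of the skeletons whose formulas are decidable over every such $\X$.
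\end{abstract}

\section{Introduction}

Specifications in Z and B often describe sets by comprehension. A useful special case is the \emph{Restricted Intensional Set} (RIS)
\[
\ris{c:D}{\phi}{u},
\]
which collects the values of the pattern $u$ as the control term $c$ ranges over the elements of the finite set $D$ that satisfy the filter $\phi$. The filter is a quantifier-free formula of a parameter theory $\X$. The pattern is either $c$, giving a subset of $D$, or a pair $(c,t)$, giving the graph of a function. The language $\LRIS$ of Cristi\'a and Rossi \cite{CR17,CR19} combines RIS with the Boolean algebra of finite sets.

The main theorem of \cite{CR19} says that an \emph{admissible} formula can be rewritten into finitely many solved forms, so that its satisfiability is decidable whenever $\X$ is. Admissibility is a syntactic test that ignores the filters and is meant to keep a function from being compared with its own domain. The authors point out that it is not a necessary condition \cite[Section 4.4]{CR19}. This leaves two questions. Can the hypothesis be dropped? If not, what is the weakest hypothesis that still ignores the filters? Later decision procedures \cite{CR22,M25} add nested quantifiers or Cartesian products, but their comprehensions have no patterns, and they answer neither question.

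In this paper we answer both. We make ``ignoring the filters'' precise through the \emph{skeleton} of a formula, and call a skeleton \emph{bounded} if its inclusion-minimal solutions have bounded size. Our results are the following.
\begin{enumerate}
\item Fix any $\X$ and any skeleton, and consider the formulas with that skeleton, conjoined with restricted universal quantifiers. If the skeleton is bounded, their satisfiability reduces in polynomial time to that of $\X$. If not, it is undecidable (Theorem~\ref{t:main}). In particular, $\LRIS$ is undecidable for every $\X$.
\item Boundedness is decidable, and is 2EXPTIME-complete (Theorem~\ref{t:meta}).
\item Boundedness is exactly the condition under which conjunctions of constraints can be reduced to finitely many solved forms (Corollary~\ref{c:solved}).
\item If no quantifiers are added, the formulas with a given skeleton are decidable for all $\X$ exactly when the skeleton is \emph{weakly bounded}. This condition is decidable too (Theorem~\ref{t:weak}).
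\end{enumerate}
Throughout, ordered pairs are assumed to be acyclic, as they are in any algebra of finite terms.

Section~\ref{s:lang} presents the language and its skeletons. Section~\ref{s:solver} describes the solver, and Section~\ref{s:dec} shows that its range cannot be enlarged. Section~\ref{s:ext} treats formulas without added quantifiers. Sections~\ref{s:rel} and~\ref{s:concl} discuss related work and open questions. The longer proofs are given in full in Appendix~\ref{a:proofs}.

\section{Formal Syntax and Semantics}\label{s:lang}

\subsection{Syntax}

\begin{definition}[Parameter theory]\label{d:theory}
A \emph{parameter theory} $\X$ is given by a structure with domain $\D$ whose signature includes equality, a constant $o$, a binary function $(\cdot,\cdot)$ and a unary predicate $\pair$, such that:
\begin{enumerate}
\item[(X1)] $(\cdot,\cdot)$ is injective, and $\pair$ holds exactly on its range;
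\item[(X2)] no $x\in\D$ satisfies $x=(\cdots((x,y_1),y_2)\cdots,y_m)$ with $m\ge1$;
\item[(X3)] the satisfiability problem $\SATX$ for quantifier-free formulas is decidable.
\end{enumerate}
An \emph{$\X$-formula} is a quantifier-free formula in this signature.
\end{definition}

The predicate $\pair$ serves only to say that an element fails to match a control term.

\begin{definition}[Terms and formulas]
A \emph{control term} $c$ is built from distinct element variables by pairing. \emph{Set terms} are given by
\[
A ::= \emptyset \;\big|\; X \;\big|\; \{t\sqcup A\} \;\big|\; \sel{c:A}{\phi} \;\big|\; \ris{c:A}{\phi}{(c,t)},
\]
where $X$ is a set variable, $t$ an $\X$-term and $\phi$ an $\X$-formula. In the fourth form the pattern is $c$. \emph{Atoms} have the forms $t\in A$, $A=B$, $\un(A,B,C)$ and $A\parallel B$. \emph{Formulas} of $\LRIS(\X)$ are Boolean combinations of atoms.
\end{definition}

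An $\X$-formula $\psi$ standing outside a RIS abbreviates $o\in\sel{x:\{o\}}{\psi}$, with $x$ new. As in \cite{CR19}, $A\subseteq B$ abbreviates $\un(A,B,B)$, and the restricted universal quantifier $\each(c\in A,\psi)$ abbreviates $A\subseteq\sel{c:A}{\psi}$.

\subsection{Semantics}

A valuation is a pair $(\nu,\sigma)$, where $\nu$ maps the free element variables to $\D$ and $\sigma$ maps the set variables to \emph{finite} subsets of $\D$. The term $\{t\sqcup A\}$ denotes $\{t\}\cup A$. A RIS binds the variables of $c$ and skips the elements of its domain that do not match $c$. The atom $\un(A,B,C)$ means $A\cup B=C$, and $A\parallel B$ means $A\cap B=\emptyset$. Thus $\each(c\in A,\psi)$ says that every element of $A$ matches $c$ and satisfies $\psi$.

The \emph{size} $|\sigma|$ is the cardinality of $\bigcup_X\sigma(X)$. We write $\sigma'\le\sigma$ if $\sigma'(X)\subseteq\sigma(X)$ for all $X$. The value of every set term is monotone in $\sigma$.

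\subsection{Skeletons}

\begin{definition}[Skeletons and instances]
A \emph{skeleton} $S$ is a Boolean combination of atoms $a\in A$, $A=B$, $\un(A,B,C)$, $A\parallel B$ over the terms
\[
A ::= \emptyset \;\big|\; X \;\big|\; \{a\sqcup A\} \;\big|\; \sel{A}{F} \;\big|\; \ris{A}{F}{p}.
\]
Here $a$ is a \emph{name}, $F$ a \emph{filter symbol} and $p$ a \emph{pattern symbol}. Symbols may occur repeatedly.

An \emph{instance} of $S$ replaces, uniformly, each name by an $\X$-term, each filter symbol by a control term with a filter, and each pattern symbol by a pattern $(c,t)$. Symbols occurring in the same RIS receive the same control term. A \emph{guarded instance} is an instance conjoined with any number of formulas $\each(c\in A,\psi)$, called \emph{guards}.
\end{definition}

Every formula is an instance of a skeleton. We write $n$ for the length of $S$ and $p_1,\dots,p_k$ for its pattern symbols. ``Subterm'' always means a set term occurring in $S$.

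Skeletons are interpreted in structures that retain only acyclicity and the property of patterns called co-injectivity in \cite[Section 6.1]{CR19}.

\begin{definition}[Frames]
A \emph{frame} is a set $M$ with an element for each name, a subset for each filter symbol, and partial functions $p_1,\dots,p_k$, such that $p_i(x)=p_j(y)$ implies $x=y$ and the edges $x\to p_j(x)$ form no cycle. It is \emph{total} if all $p_j$ are total.
\end{definition}

So a frame is a forest in which each node has at most one parent and at most $k$ children. In a frame, $\sel{A}{F}$ denotes $A\cap F$ and $\ris{A}{F}{p_j}$ denotes $p_j(A\cap F)$. An \emph{assignment} $\sigma$ maps the set variables to finite subsets of $M$ in such a way that no subterm applies a $p_j$ where it is undefined. We write $A^\sigma$ for the value of $A$. A \emph{solution} is an assignment satisfying $S$, and it is \emph{minimal} if there is no solution $\sigma'<\sigma$.

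The \emph{scope} $W(\sigma)$ consists of the named nodes and the elements of all $A^\sigma$. Each subterm has at most $|\sigma|+n$ elements, so
\begin{equation}\label{e:scope}
|\sigma|\le|W(\sigma)|\le n(|\sigma|+n+1).
\end{equation}

\begin{definition}[Bounded skeleton]
$S$ is \emph{bounded} if there is a number $N$, called a \emph{bound}, such that every minimal solution of $S$, in every frame, has size at most $N$.
\end{definition}

\begin{lemma}[Induced frame]\label{l:induced}
An instance $\Phi$ of $S$ and a map $\nu$ induce a total frame on $\D$ in which $\sigma$ solves $S$ if and only if $(\nu,\sigma)$ satisfies $\Phi$.
\end{lemma}
\begin{proof}
Interpret a name by the value of its term, and a filter symbol by the set of elements that match its control term and satisfy its filter. If $p_j$ is replaced by $(c,t)$, let $p_j(x)$ be the value of $(c,t)$ when $x$ matches $c$, and $(x,o)$ otherwise. This is a frame by (X1) and (X2), and corresponding set terms have equal values.
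\end{proof}

\begin{lemma}[Transfer]\label{l:transfer}
Let $\sigma$ be an assignment in $M$, and let $g$ be an injection of $W(\sigma)$ into a frame $M'$. Suppose that $g$ preserves names and the truth values of filter symbols, and that $g(p_j(x))=p_j(g(x))$ whenever $x,p_j(x)\in W(\sigma)$. Then the image $g\sigma$ is an assignment, and $A^{g\sigma}=g(A^\sigma)$ for all subterms $A$. Moreover, $g\sigma$ is a (minimal) solution if and only if $\sigma$ is.
\end{lemma}
\begin{proof}
The equation follows by induction on $A$, since every edge used in evaluating a subterm lies in the scope. As $g$ is injective, atoms keep their truth values. The same holds for each $\sigma'\le\sigma$, and the assignments below $g\sigma$ are exactly these $g\sigma'$.
\end{proof}

\subsection{Examples}

\begin{example}\label{x:chain}
Consider
\[
S_{\mathrm{ch}}:\qquad a\in D\;\land\;\ris{D}{F}{p}\subseteq D.
\]
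If $p^m(a)$ is the first iterate of $a$ outside $F$, the least solution is $D=\{a,p(a),\dots,p^m(a)\}$. So $S_{\mathrm{ch}}$ is unbounded.
\end{example}

\begin{example}\label{x:bounded}
The skeleton $S_{\mathrm{ch}}\land\ris{D}{F}{p}\parallel\sel{D}{F}$ has bound $2$. If $a\notin F$, then $\{a\}$ is a solution. If $a\in F$, any solution forces $p(a)\notin F$, and contains the solution $\{a,p(a)\}$. The test of \cite[Section 4.1]{CR19} discards disjointness constraints and rejects this skeleton.
\end{example}

\begin{example}\label{x:nested}
The skeleton
\[
a\in D\;\land\;\ris{\ris{D}{F}{p}}{G}{p}\subseteq\ris{D}{G}{p}
\]
is equivalent to $S_{\mathrm{ch}}$ in total frames where $G$ holds everywhere. So it is unbounded. As we read the test of \cite{CR19}, it accepts this skeleton, because every argument of the union constraint applies a pattern to $D$. By Theorem~\ref{t:weak} below, the test therefore needs amending when a RIS is the domain of another RIS. The detailed proofs in \cite[Appendix C]{CR19} explicitly leave that case aside.
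\end{example}

\section{A Solver for $\LRIS$}\label{s:solver}

\subsection{The solver}

The solver translates its input into one $\X$-formula and passes it to the decision procedure for $\X$.

\begin{lemma}[Grounding]\label{l:ground}
Given a formula $\Phi$ and a number $N$, one can build, in time polynomial in $|\Phi|+N$, an $\X$-formula $\Theta_N(\Phi)$ whose solutions describe exactly the solutions of $\Phi$ of size at most $N$.
\end{lemma}
\begin{proof}
A \emph{flag} is an equation $f=o$ with $f$ a new variable. It can take either truth value, since $(o,o)\ne o$. We represent each set term $A$ by a list $[A]$ of entries $(b,y)$, standing for the set of those $y$ whose $b$ is true.

Take new variables $y_1,\dots,y_N$. For a set variable $X$, let $[X]$ pair each $y_i$ with a new flag. Let $[\emptyset]$ be empty, and obtain $[\{t\sqcup A\}]$ by adding $(\mathit{true},t)$ to $[A]$. The list of a RIS with control term $c$, domain $A$, filter $\phi$ and pattern $u$ has a new entry $(b',y')$ for each entry $(b,y)$ of $[A]$. It is constrained by
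\begin{equation}\label{e:entry}
(\nm(y,c)\land\lnot b')\;\lor\;\bigl(y=c\land(b'\leftrightarrow b\land\phi)\land y'=u\bigr),
\end{equation}
with the variables of $c$ renamed apart. Here $\nm(y,c)$ is false if $c$ is a variable, and $\nm(y,(c_1,c_2))$ is
\[
\lnot\pair(y)\lor\bigl(y=(x_1,x_2)\land(\nm(x_1,c_1)\lor\nm(x_2,c_2))\bigr)
\]
with $x_1,x_2$ new. By (X1), formula \eqref{e:entry} can always be satisfied by choosing its new variables, and every such choice gives the entry its intended meaning.

Translate $t\in A$ as $\bigvee_{(b,y)\in[A]}(b\land t=y)$. Each other atom imposes a Boolean condition on the memberships of every element, and it suffices to impose it on the terms in the lists of its arguments. Let $\Theta_N(\Phi)$ be the translation of $\Phi$ conjoined with all formulas \eqref{e:entry}. No list is longer than $N+|\Phi|$, so the construction is polynomial.
\end{proof}

\begin{theorem}[Equisatisfiability]\label{t:equi}
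If $S$ has bound $N$ and $\Phi$ is a guarded instance of $S$, then $\Phi$ and $\Theta_N(\Phi)$ are equisatisfiable.
\end{theorem}
\begin{proof}
Let $(\nu,\sigma)$ satisfy $\Phi$. In the induced frame, choose a minimal solution of $S$ below $\sigma$, and empty any set variable that occurs only in guards. The guards remain true, because their domains can only shrink. So $\Phi$ has a solution of size at most $N$. Both directions now follow from Lemma~\ref{l:ground}.
\end{proof}

\begin{remark}
The proof uses only that guards survive shrinking and can be expanded over the lists. So nested guards $\forall x_1\in A_1\cdots\forall x_r\in A_r\,\psi$ may be allowed too. The translation stays polynomial for fixed $r$.
\end{remark}

\subsection{Solved forms}

The solver of \cite{CR19} also returns a finite description of all solutions. We now obtain one from boundedness.

Call a skeleton \emph{primitive} if it is a conjunction of atoms and constraints $a\notin A$. Any formula becomes a disjunction of instances of primitive skeletons once it is put in disjunctive normal form and its other negated atoms are given witnesses.

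\begin{definition}[Solved form]
A set term is \emph{residual} if it is $\emptyset$, a new set variable, or a RIS with a residual domain. A \emph{solved form} for the set variables $X_1,\dots,X_r$ is a formula
\[
\psi\;\land\;\Lambda\;\land\;\bigwedge_{i}X_i=\{t_{i1},\dots,t_{im_i}\sqcup R_i\}.
\]
Here $\psi$ is an $\X$-formula, the $R_i$ are residual, and $\Lambda$ is a conjunction of $\notin$, $=$, $\un$ and $\parallel$ constraints whose set arguments are residual. New variables are read existentially.
\end{definition}

This is essentially the notion of \cite[Section 4.2]{CR19}, except that we leave no set disequalities. Its point is that $\Lambda$ holds when all new set variables are empty, so the solved form is satisfiable exactly when $\psi$ is.

\begin{theorem}[Reduction to solved form]\label{t:solved}
Every instance $\Phi$ of a bounded primitive skeleton is equivalent to a finite disjunction of solved forms, computable from $\Phi$ and a bound $N$.
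\end{theorem}
\begin{proof}
We make one solved form for each choice of truth values for the flags of $\Theta_N(\Phi)$. Let $\psi$ be $\Theta_N(\Phi)$ together with that choice, and let $A^0$ list the terms of $[A]$ whose flags are true. A solution of $\psi$ describes a solution $\sigma_0$ of $\Phi$ in which $A^0$ enumerates $A$.

Obtain the residual term $A^*$ from $A$ by deleting its explicit elements and replacing each $X$ by a new variable $X^*$. Add the equations $X=\{X^0\sqcup X^*\}$. A RIS distributes over unions in its domain, so every subterm $A$ now has the value $A^0\cup A^*$.

For a list $L$, let $R-L$ be the residual term $\sel{x:R}{\bigwedge_{y\in L}x\ne y}$. Form $\Lambda$ by rewriting each constraint of $\Phi$ once:
\begin{align*}
t\in A&\longrightarrow\mathit{true}\\
t\notin A&\longrightarrow t\notin A^*\\
A=B&\longrightarrow A^*-A^0=B^*-A^0\\
\un(A,B,C)&\longrightarrow\un(A^*-C^0,\;B^*-C^0,\;C^*-C^0)\\
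A\parallel B&\longrightarrow A^*\parallel B^*\land\textstyle\bigwedge_{y\in A^0}y\notin B^*\land\bigwedge_{y\in B^0}y\notin A^*.
\end{align*}
Since $\sigma_0$ satisfies the constraint, the two sides of each rule are equivalent. Hence each solved form implies $\Phi$. Conversely, any solution $\sigma$ lies above a solution $\sigma_0$ of size at most $N$, and satisfies a solved form for $\sigma_0$ with $X^*=\sigma(X)$.
\end{proof}

\section{Decidability of $\LRIS$ Formulas}\label{s:dec}

We show that the hypothesis of Section~\ref{s:solver} can be tested, that it cannot be weakened, and that it covers all typed specifications.

\subsection{Deciding boundedness}

\begin{theorem}[Complexity of boundedness]\label{t:meta}
Deciding whether a skeleton is bounded is 2EXPTIME-complete. A bound can be computed whenever one exists.
\end{theorem}

The minimal solutions, restricted to their scopes, form a regular set of finite forests, and boundedness says that this set is finite. Appendix~\ref{a:cores} proves this and the upper bound. Appendix~\ref{a:hard} proves the lower bound.

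\subsection{The dichotomy}

\begin{theorem}[Dichotomy]\label{t:main}
Let $\X$ be any parameter theory and $S$ any skeleton.
\begin{enumerate}
\item If $S$ is bounded, satisfiability of the guarded instances of $S$ reduces to $\SATX$ by a polynomial-time many-one reduction.
\item If $S$ is unbounded, this problem is $\Sigma^0_1$-complete, and so undecidable.
\end{enumerate}
\end{theorem}

Part (1) is Theorem~\ref{t:equi}. For part (2), an unbounded skeleton has a minimal solution with a section that can be repeated any number of times. Guards make each repetition perform one step of a counter machine, and minimality prevents a solution from stopping early. The simulation needs only pairs and equality, which is why the dividing line is the same for every $\X$. The proof is in Appendix~\ref{a:undec}.

Applying part (2) to Example~\ref{x:chain} answers our first question.

\begin{corollary}
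$\LRIS(\X)$ is undecidable for every parameter theory $\X$.
\end{corollary}

For solved forms, boundedness is necessary even without guards.

\begin{corollary}[Existence of solved forms]\label{c:solved}
Fix $\X$. A primitive skeleton is bounded if and only if each of its instances is equivalent to a finite disjunction of solved forms.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{t:solved}. For the other, emptying the new set variables turns any solution of a solved form into a solution below it of size at most $\sum_i m_i$. So a finite disjunction of solved forms has minimal solutions of bounded size, uniformly in $\nu$. By Lemma~\ref{l:complete}, every unbounded skeleton has an instance without this property.
\end{proof}

\subsection{Well-typed formulas}

The following sufficient condition avoids the cost of the general test.

\begin{definition}[Stratified skeleton]
$S$ is \emph{stratified of height $d$} if the occurrences of its subterms can be given levels in $\{0,\dots,d\}$ so that:
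\begin{itemize}
\item all occurrences of a variable have the same level;
\item $\{a\sqcup A\}$ and $\sel{A}{F}$ have the level of $A$, and $\ris{A}{F}{p}$ has the next level;
\item the arguments of each $=$ or $\un$ atom have the same level.
\end{itemize}
\end{definition}

These are difference equations, so they can be solved in polynomial time. Every formula that is well typed in Z or B has a stratified skeleton: give a set with element type $T$ the level $\ell(T)$, where $\ell(T_1\times T_2)=\ell(T_1)+1$ and $\ell$ is $0$ on other types.

\begin{proposition}\label{p:strat}
A stratified skeleton of height $d$ has bound $n(d+1)(k+1)^d$.
\end{proposition}
\begin{proof}
Let $\sigma$ be a solution in $M$. Take as \emph{seeds} the named nodes and, for each false atom, one node witnessing its failure. There are at most $n$ seeds. On $M\times\{0,\dots,d\}$, join $(x,i)$ to each $(p_j(x),i+1)$. A vertex has at most one neighbour on the preceding level, so each component is a rooted tree with at most $(k+1)^d$ vertices.

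Let $Z_i$ be the set of $x$ such that $(x,i)$ is connected to a vertex whose first coordinate is a seed. Put $\sigma'(X)=\sigma(X)\cap Z_i$ for $X$ of level $i$. For $i<d$ we have $x\in Z_i$ if and only if $p_j(x)\in Z_{i+1}$, whenever $p_j(x)$ is defined. By induction, $A^{\sigma'}=A^\sigma\cap Z_i$ for $A$ of level $i$. Hence true atoms stay true, and the seeds keep false atoms false. So $\sigma'\le\sigma$ is a solution of the required size.
\end{proof}

For fixed $d$, therefore, a single polynomial-time reduction to $\SATX$ covers all formulas with stratified skeletons of height $d$. Their satisfiability problem is in NP whenever $\SATX$ is.

\section{Extension to Instances without Guards}\label{s:ext}

Guards are the usual way of declaring what a set may contain, so it is natural to allow them. Without them, a few more skeletons become decidable. For example,
\[
a\in X\;\land\;\un(Y,Z,X)\;\land\;\ris{Z}{F}{p}\subseteq Z
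\]
has arbitrarily large minimal solutions with $Y=\emptyset$. Yet it is always solved by $X=Y=\{a\}$ and $Z=\emptyset$.

\begin{definition}[Weakly bounded skeleton]
$S$ is \emph{weakly bounded} if there is an $N$ such that every total frame that has a solution has one of size at most $N$.
\end{definition}

Bounded skeletons are weakly bounded. The skeletons of Examples~\ref{x:chain} and~\ref{x:nested} are not.

\begin{theorem}[Dichotomy without guards]\label{t:weak}
Weak boundedness is decidable. Moreover:
\begin{enumerate}
\item If $S$ is weakly bounded, then for every $\X$ satisfiability of the instances of $S$ reduces to $\SATX$ in polynomial time.
\item Otherwise there is a parameter theory for which this problem is undecidable, even when all control terms are variables.
\end{enumerate}
\end{theorem}

Part (1) is immediate from Lemmas~\ref{l:induced} and~\ref{l:ground}. The rest is proved in Appendix~\ref{a:weak}. It follows that any admissibility test that reads only the skeleton, and guarantees decidability for every $\X$, accepts only weakly bounded skeletons. Since one test accepts all of them, this answers our second question.

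\section{Related Work}\label{s:rel}

The language, its solved forms and the encoding of quantifiers by RIS are due to Cristi\'a and Rossi \cite{CR17,CR19}. In \cite{CR22} they treat nested restricted quantifiers, using RIS without patterns and a sufficient acyclicity condition on quantifier alternations.

Mohamed et al.\ \cite{M25} decide a sorted theory of finite relations with filters and Cartesian products. They also show that images under arbitrary terms of integer arithmetic with pairs lead to undecidability. Theorem~\ref{t:main}(2) needs only the patterns $(c,t)$, uses no arithmetic, and applies to each unbounded skeleton separately. Cantone and Ursino \cite{CU26} prove that Boolean set theory with Cartesian products is NEXPTIME-complete. That language has no parameter theory.

Stratification is a familiar source of decidability for quantified formulas \cite{ARS10,GM09}, and Proposition~\ref{p:strat} adapts it to constraints that propagate along patterns in both directions. Deciding a boundedness property by tree automata goes back to the work of Cosmadakis et al.\ on monadic Datalog \cite{CGKV88}; see \cite{BCCV15} for guarded logics. Those papers bound the iterations of a least fixed point, whereas a skeleton may have many incomparable minimal solutions. Our lower bound uses the saturation technique of Eiter and Gottlob \cite{EG95}.

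The idea of hiding halting times in a decidable theory, used for Theorem~\ref{t:weak}, comes from the study of theory combination \cite{BGNRZ06}. Przybocki, Toledo and Zohar \cite{PTZ25} use specially built theories in a similar way to show that combination theorems are sharp.

\section{Concluding Remarks}\label{s:concl}

We have determined exactly which skeletons admit a decision procedure parametric in $\X$, both with and without guards, and shown that both criteria are decidable.

Some questions remain.
\begin{itemize}
\item Theorem~\ref{t:main}(2) uses pairs as control terms, and the theory in Theorem~\ref{t:weak}(2) is built for the purpose. We have not classified the case of a fixed $\X$ with only variables as control terms.
\item We do not know the complexity of weak boundedness.
\item The solver has not been implemented. Our general bound is triply exponential, so a practical version should increase $N$ gradually.
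\end{itemize}

\appendix
\section{Detailed Proofs}\label{a:proofs}

\subsection{Deciding boundedness (Theorem~\ref{t:meta}, upper bound)}\label{a:cores}

A \emph{core} is a frame $M$ with a minimal solution $\sigma$ such that $M=W(\sigma)$. By Lemma~\ref{l:transfer}, restricting a frame to the scope of a minimal solution gives a core. So, by \eqref{e:scope}, $S$ is bounded if and only if it has finitely many cores up to isomorphism.

\paragraph{Labels and colours.}
The \emph{label} of a node $x$ records its names, the filter symbols true at it, and the set $\ind(x)$ of those $j$ for which $x$ is in the range of $p_j$. A labelled forest describes a frame exactly when each name occurs once, $\ind$ is empty precisely at the roots, and siblings have disjoint sets $\ind$.

The \emph{colour} of $x$ under $\sigma$ is the set of subterms $A$ with $x\in A^\sigma$. By induction on subterms, a colouring $\kappa$ that is nonempty at finitely many nodes comes from an assignment if and only if the following hold at each node $x$.
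\begin{enumerate}
\item[(C1)] The term $\emptyset$ is not in $\kappa(x)$. A subterm $\{a\sqcup A\}$ is in $\kappa(x)$ iff $x$ is named $a$ or $A\in\kappa(x)$. A subterm $\sel{A}{F}$ is in $\kappa(x)$ iff $A\in\kappa(x)$ and $x\in F$.
\item[(C2)] Let $B=\ris{A}{F}{p_j}$ be a subterm. If $A\in\kappa(x)$ and $x\in F$, then $p_j(x)$ exists and is the only child of $x$ with $B$ in its colour. Otherwise no child of $x$ has $B$ in its colour.
\item[(C3)] If $x$ is a root, then $\kappa(x)$ contains no such $B$.
\end{enumerate}
By monotonicity, $\sigma'\le\sigma$ if and only if their colourings satisfy $\kappa'\subseteq\kappa$ pointwise.

A node \emph{violates} an atom if it witnesses its failure. For instance, $x$ violates $A=B$ if $\kappa(x)$ contains exactly one of $A,B$, and it violates $a\in A$ if it is named $a$ and $A\notin\kappa(x)$. Violation depends only on the label and colour of the node. The truth of $S$ depends only on the set of atoms violated somewhere. An unnamed node with empty colour violates nothing.

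A core has at most $n$ trees. Indeed, each tree contains a named node or is the only tree violating some atom, since otherwise erasing its colours would give a smaller solution.

\paragraph{Types.}
In a finite labelled forest with colouring $\kappa$, the \emph{type} of a node $x$ consists of:
\begin{itemize}
\item the label and colour of $x$;
\item the names occurring, and the atoms violated, in the subtree at $x$;
\item the set of triples $(\kappa'(x),V,\beta)$, where $\kappa'\subseteq\kappa$ is a colouring of that subtree satisfying (C1) and (C2), $V$ is the set of atoms it violates there, and the bit $\beta$ says whether $\kappa'\ne\kappa$ there.
\end{itemize}
The number $\tau$ of possible types is $2^{2^{O(n)}}$. The type of $x$ can be computed from its label, its colour and the types of its children.

The same data suffice to check the local requirements on a core. These are (C1), (C2), the conditions on $\ind$ among the children, that no name is repeated, and that $x$ is named or has a nonempty colour.

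The remaining requirements depend only on the types of the roots. The roots must have empty $\ind$ and satisfy (C3). Their sets of names must partition the names of $S$. The union of their violated atoms must make $S$ true. Finally, for minimality, no choice of one triple per root may satisfy (C3), have some $\beta$ true, and make $S$ true.

Thus the cores, with an extra root added on top, are the trees accepted by a bottom-up automaton whose states are the types. Nodes have at most $n$ children, so the automaton can be built in doubly exponential time. Finiteness of its language can be tested in time polynomial in its size. This proves the upper bound.

\paragraph{Pumping.}
Suppose that in a core $K$ a node $v$ and a proper descendant $v'$ have the same type. Let $\Bot$ be the subtree at $v'$, let $\Mid$ be the rest of the subtree at $v$, and let $\Top$ be the rest of $K$. Equality of types implies that $\Mid$ has no named node and that $v$ has a parent.

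For $m\ge1$, let $K_m$ be obtained by placing consecutive copies $\Mid_0,\dots,\Mid_{m-1}$ of $\Mid$ between $\Top$ and $\Bot$. The copy of $v$ in $\Mid_{i+1}$ takes the place of $v'$ below $\Mid_i$. Types and local requirements are preserved, so
\begin{equation}\label{e:pump}
\text{every $K_m$, with its inherited assignment $\sigma_m$, is a core.}
\end{equation}
If $S$ is bounded, no core has such a repetition, and so $n(k+1)^\tau$ is a bound. If $S$ is unbounded, it has cores of arbitrary height, and some core does have such a repetition.

\subsection{Undecidability (Theorem~\ref{t:main})}\label{a:undec}

Satisfiability is in $\Sigma^0_1$, since one can test $\Theta_N(\Phi)$ for $N=0,1,\dots$. For hardness, let $S$ be unbounded, and fix $K,v,v'$ as in \eqref{e:pump}. We reduce from the halting problem for deterministic two-counter machines started with empty counters, which is $\Sigma^0_1$-complete \cite{Mi67}.

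\paragraph{Coding.}
Put $\bar0=o$ and $\overline{i+1}=(\bar\imath,o)$. These numerals are distinct by (X2). Identify the nodes of $K$ with distinct numerals other than $o$. Tuples $\tup{\dots}$ stand for right-nested pairs.

A configuration is coded by a triple of numerals, and $z^0$ codes the initial one. There are $\X$-formulas $\mathit{halt}(z)$ and $\mathit{step}(z,z')$ on triples of variables with the following property. When $z$ codes a configuration, they say respectively that it is halting, and that $z'$ codes its successor. An increment is written $y'=(y,o)$, a zero test $y=o$, and a decrement $y\ne o\land y=(y',o)$.

\paragraph{The instance.}
All RIS use the control term
\[
c=\bigl(h,\tup{s,z,\tup{d_1,\dots,d_k}}\bigr),\qquad d_j=\tup{s_j,z_j,r_j},
\]
where $h,s,s_j,r_j$ are variables and $z,z_j$ are triples of variables. For an element matching $c$, we call $s$ its \emph{tag} and $z$ its \emph{configuration}. Take a free variable $e_w$ for each $w\in\Top\cup\Bot$. The instance $\Phi_S$ replaces:
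\begin{itemize}
\item each name by $e_w$, where $w$ is the node of $K$ with that name;
\item each filter symbol $F$ by the disjunction of $s=w$ over the nodes $w$ of $K$ in $F$;
\item each $p_j$ by the pattern $(c,d_j)$.
\end{itemize}
It does not depend on the machine.

\paragraph{The guards.}
Let $\valid$ be $\bigvee_{w\in K}(s=w\land V_w)$, where $V_w$ is the conjunction of:
\begin{enumerate}
\item[(V1)] $c=e_w$, if $w\notin\Mid$;
\item[(V2)] $d_i=d_j$, whenever $p_i(w)$ and $p_j(w)$ are defined and equal in $K$;
\item[(V3)] for each $j$, the formula
\[
\begin{cases}
s_j=o&\text{if $p_j(w)$ is undefined,}\\
s_j=v\land z_j=z^0&\text{if $p_j(w)=v$,}\\
(s_j=v\land\mathit{step}(z,z_j))\lor(s_j=v'\land\mathit{halt}(z))&\text{if $p_j(w)=v'$,}\\
s_j=p_j(w)\land z_j=z&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
For each named node $w$, add the guard $\each(c\in\{e_w\},\valid\land s=w)$. For each subterm $A$ of $S$, with instance $\hat A$, add the guard
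\[
\each\Bigl(c\in\hat A,\;\valid\land\bigvee_{w\in A^{\sigma_1}}s=w\Bigr),
\]
where $\sigma_1$ is the assignment of $K=K_1$. Call the resulting guarded instance $\Psi$.

\begin{lemma}\label{l:complete}
If the machine halts, then $\Psi$ is satisfiable. Moreover, as $\nu$ varies, $\Phi_S$ has arbitrarily large minimal solutions.
\end{lemma}
\begin{proof}
Let $z^0,\dots,z^{m-1}$ be the run. Its configurations are distinct, because it is deterministic and halts. For $x\in K_m$, let $\tg(x)$ be the node of $K$ that $x$ copies. Let $z(x)=z^i$ on $\Mid_i$, and $z(x)=z^0$ elsewhere. From the leaves upwards, define
\[
\delta(x)=\tup{\tg(x),z(x),\tup{\delta_1,\dots,\delta_k}},
\]
where $\delta_j=\delta(p_j(x))$ if $p_j(x)$ exists, and $\delta_j=\tup{o,z^0,o}$ otherwise. From the roots downwards, put $g(x)=(o,\delta(x))$ for a root, and $g(x)=(g(y),\delta(x))$ if $y$ is the parent of $x$. Set $\nu(e_w)=g(w)$.

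The map $g$ is injective, because a node is determined by its tag and configuration. Each $g(x)$ matches $c$ and satisfies (V1)--(V3). In the induced frame, $g$ preserves names and filters, and $p_j(g(x))=g(p_j(x))$ whenever $p_j(x)$ exists. By Lemma~\ref{l:transfer}, $g\sigma_m$ is a minimal solution of $\Phi_S$ under $\nu$. The guards hold because each $x$ has the colour of $\tg(x)$.

For the second claim, use machines with longer and longer runs, and apply \eqref{e:scope}.
\end{proof}

\begin{lemma}
If $\Psi$ is satisfiable, then the machine halts.
\end{lemma}
\begin{proof}
Let $(\nu,\sigma)$ satisfy $\Psi$, and let $W$ be the scope of $\sigma$ for $S$ in the induced frame. The guards make every element of $W$ valid. Suppose that $x\in W$ has tag $w$ and that $p_j(x)\in W$. Since $o$ is not a tag, (V3) shows that $p_j(w)$ is defined in $K$. It also shows that the tag of $p_j(x)$ is $p_j(w)$, except that $v$ may replace $v'$.

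Consider the subforest of $W$ formed by the elements with tags in $\Mid$. Call its connected components \emph{segments}. For $x$ in a segment, let $\iota(x)$ count the elements tagged $v$ on the path from the root of the segment to $x$, excluding the root.

Given an offset $i$, and $m$ large enough, send $x$ to the copy of its tag in $\Mid_{i+\iota(x)}\subseteq K_m$. This map preserves the edges of the segment. By (V2), it sends distinct siblings to distinct nodes. An edge-preserving map from a rooted tree to a forest that separates siblings is injective. Hence an element of a segment is determined by its tag and its value of $\iota$.

By (V1) and (V2), at most one edge of $W$ \emph{enters} a segment. It comes from the element tagged with the parent of $v$, and ends at an element with tag $v$ and configuration $z^0$. Likewise, at most one edge \emph{leaves} a segment. It ends at $e_{v'}$, and its source $y$ satisfies $\mathit{halt}$.

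If one segment has both edges, then (V3) shows that all its configurations belong to the run of the machine. The configuration of $y$ is halting, so the machine halts. It remains to derive a contradiction when no segment has both edges.

If $y$ exists, then $\iota(y)$ is the largest value of $\iota$ on its segment. Otherwise some element with the same tag and the same value of $\iota$ as $y$ would have a child tagged $v$. That element would be $y$. By (V2) the child would then be $e_{v'}$, whose tag is not $v$.

For every large $m$ we can therefore choose offsets so that:
\begin{itemize}
\item different segments use disjoint ranges of copies of $\Mid$;
\item the entered segment, if any, has offset $0$;
\item $y$, if it exists, is sent to $\Mid_{m-1}$.
\end{itemize}
Send each element with a tag outside $\Mid$ to its tag, which is injective by (V1). We obtain an injection $g:W\to K_m$ that preserves names, filters and all edges of $W$.

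By Lemma~\ref{l:transfer}, $g\sigma$ is a solution in $K_m$. The guards on the set variables give $g\sigma\le\sigma_m$. By \eqref{e:pump} it follows that $g\sigma=\sigma_m$, and so $g(W)=K_m$. This is impossible for $m>|W|$.
\end{proof}

The two lemmas prove Theorem~\ref{t:main}(2).

\subsection{Hardness of boundedness (Theorem~\ref{t:meta}, lower bound)}\label{a:hard}

By \cite{CKS81}, some alternating Turing machine working in exponential space accepts a 2EXPTIME-complete language. Assume that each non-halting configuration has two successors, numbered $1$ and $2$. For a given input, write configurations as words of a fixed exponential length $m$. They begin with $\vdash$, end with $\dashv$, and have one inner letter carrying the state.

\paragraph{Computation trees.}
We use two pattern symbols. Filter symbols give each node a letter and a number in $\{1,2\}$. Two more filter symbols $G_1,G_2$ mark edges: $x\to p_j(x)$ is \emph{active} if $x\in G_j$. The active edges below a node $a$ describe an accepting computation tree if and only if they form a finite tree with the following properties.
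\begin{enumerate}
\item At a node without $\dashv$, exactly the edge $p_1$ is active, and the child has the same number. At a node with $\dashv$, an active edge $p_j$ leads to a node with letter $\vdash$ and number $j$.
\item The first $m$ nodes from $a$ spell the initial configuration.
\item On an active path $x_0,\dots,x_{m+1}$, the letter of $x_{m+1}$ is the one that the machine prescribes from the letters of $x_0,x_1,x_2$ and the number of $x_{m+1}$.
\item No node carries a rejecting state. A node with $\dashv$ lying fewer than $m$ steps below a state has two, one or no active edges, according as that state is universal, existential or accepting.
\end{enumerate}
Any failure is witnessed by an active path with at most $m+2$ nodes, which we call an \emph{error}.

Errors are recognized by a nondeterministic automaton that walks down a path, counts its steps and remembers a constant amount of other information. Its states have $O(\log m)$ bits, and no run visits more than $m+2$ nodes. Its initial, transition and acceptance conditions are Boolean formulas of polynomial size in the state bits, the filter symbols and the test $x=a$.

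\paragraph{The skeleton.}
We first build a skeleton $S_1$ that exhibits an error. It has a variable $Y$, and all its other variables are required to be subsets of $Y$. Any Boolean condition on the elements of $Y$ can be imposed with one auxiliary variable per subformula. Union is an atom, complement is $\un(A,B,Y)\land A\parallel B$, and filters are read by $\sel{Y}{F}$. The test $x=a$ is defined by $\un(A,B,Y)\land A\subseteq\{a\}\land a\notin B$.

Use variables $Q_i,Q_i'$ for the bits of the current and next state, and three further variables $Y_0,Y_1,Y_2$. Require that:
\begin{itemize}
\item $Y_0\ne\emptyset$, and the elements of $Y_0$ carry an initial state;
\item $Y_1\parallel Y_2$, and for $j=1,2$ the elements of $Y_j$ lie in $G_j$ and carry a transition along $p_j$;
\item the elements of $Y$ outside $Y_1\cup Y_2$ satisfy the acceptance condition;
\item for $j=1,2$ and all $i$, with auxiliary variables for the compound domains,
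\[
\ris{Y_j}{G_j}{p_j}\subseteq Y,\quad
\ris{Y_j\cap Q_i'}{G_j}{p_j}\subseteq Q_i,\quad
\ris{Y_j\setminus Q_i'}{G_j}{p_j}\parallel Q_i.
\]
\end{itemize}
Every error supports a solution of $S_1$. Conversely, in any solution, following the transitions from an element of $Y_0$ traces an error inside $Y$. Restricting all variables to that path gives a solution of size at most $m+2$.

Next take new variables $T,Z$, a new name $b$ and a new filter symbol $F$. Let $S_2$ be
\[
a\in T\land\bigwedge_{j=1,2}\ris{T}{G_j}{p_j}\subseteq T\;\land\bigwedge_{X\text{ in }S_1}X=T\;\land\;b\in Z\land\ris{Z}{F}{p_1}\subseteq Z.
\]
The skeleton $S=S_1\lor S_2$ is computable in polynomial time.

Suppose the input is accepted. Take a frame consisting of an accepting computation tree at $a$ and a separate $p_1$-chain from $b$, with $F$ true on all but the last node of the chain. Assign the chain to $Z$ and the tree to all other variables. This solves $S_2$, and no smaller assignment does. No assignment below it solves $S_1$, because the tree has no error. So it is minimal. The chain can have any length, so $S$ is unbounded.

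Suppose the input is rejected. In a solution of $S_2$, the active tree below $a$ lies in $T$. It is therefore finite, and so contains an error. All variables of $S_1$ equal $T$, so a solution of $S_1$ lies below the given one. Hence every solution of $S$ lies above one of size at most $m+2$, with $T=Z=\emptyset$, and $S$ is bounded.

Since 2EXPTIME is closed under complement, boundedness is 2EXPTIME-hard.

\subsection{Instances without guards (Theorem~\ref{t:weak})}\label{a:weak}

We use two known results on monadic second-order logic (MSO) over labelled infinite binary trees. In weak MSO, set quantifiers range over finite sets.
\begin{enumerate}
\item[(R)] Every satisfiable MSO sentence has a regular model, that is, one with finitely many distinct subtrees. Such a model can be computed, and its MSO theory is decidable uniformly \cite{Ra69,Ra72}.
\item[(B)] Given a weak MSO sentence in which atoms $|X|\le N$ may also occur positively, it is decidable whether some value of $N$ makes it true in all trees \cite{VB11}.
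\end{enumerate}
A finitely generated total frame is a finite union of rooted trees. We code it in the binary tree by first children and next siblings, using the labels of Appendix~\ref{a:cores} and a mark for unused nodes. The set of codes, the functions $p_j$ and the solutions of $S$ are all definable in weak MSO.

\paragraph{Deciding the criterion.}
Call a first-order sentence $\Gamma$ about total frames \emph{large} if, for every $N$, some finitely generated total frame satisfies $\Gamma$ and has a solution, but none of size at most $N$. Largeness is decidable, by (B) applied to the sentence ``if the tree codes a model of $\Gamma$ with a solution, then some solution has all its sets inside a set $X$ with $|X|\le N$''.

In a total frame, the subframe generated by the scope of a solution is finitely generated and contains that solution. All its solutions are solutions in the whole frame. So $S$ is weakly bounded if and only if the sentence $\mathit{true}$ is not large. This decides weak boundedness.

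From now on, assume that $S$ is not weakly bounded. Then $k\ge1$, by Proposition~\ref{p:strat}.

\paragraph{Frames that hide halting.}
Enumerate the first-order sentences as $\theta_0,\theta_1,\dots$. Put $\Gamma_0=\mathit{true}$. Let $\Gamma_{i+1}$ be $\Gamma_i\land\theta_i$ if this is large, and $\Gamma_i\land\lnot\theta_i$ otherwise. The sequence is computable, and every $\Gamma_i$ is large.

Total frames are first-order axiomatizable. By compactness, some countable total frame $M_\infty$ satisfies all $\Gamma_i$. It has no solution, because ``there is a solution of size at most $N$'' is a first-order sentence and no large sentence implies it.

By (R), we can compute for each $i$ a regular total frame $M_i$ that satisfies $\Gamma_i$ and has a solution. Let $H_e=M_i$ if the $e$-th Turing machine halts after exactly $i$ steps, and $H_e=M_\infty$ if it never halts. Then $H_e$ has a solution if and only if machine $e$ halts.

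The first-order theory of $H_e$ is nevertheless decidable, uniformly in $e$. To decide $\theta_l$, run the machine for $l$ steps. If it halts, consult the corresponding $M_i$. If not, $H_e$ satisfies $\Gamma_{l+1}$, which settles $\theta_l$.

\paragraph{Padding.}
An instance induces a frame on all of $\D$, so we need a way to fill the unused part without creating solutions. We claim that there is a regular rooted tree $J$, total and without names, such that $M_\infty+J^\omega$ has no solution. Here $J^\omega$ denotes countably many disjoint copies of $J$.

Fix $x\in M_\infty$, and consider the subtrees at $p_1^i(x)$ for $i\ge0$, ignoring names. By K\"onig's lemma, there is a tree $J$ each of whose finite-depth prefixes is a prefix of infinitely many of these subtrees. Prefixes of a given depth taken at distant values of $i$ are disjoint. So every finite part of $M_\infty+J^\omega$ maps into $M_\infty$ as in Lemma~\ref{l:transfer}, and $M_\infty+J^\omega$ has no solution.

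This property of $J$ depends only on which sets of atoms are violated by finitely supported colourings of $J$ satisfying (C1)--(C3). That information is expressible in MSO. By (R), we may take $J$ regular, which proves the claim.

Thus $J$ has a finite set $Q$ of states, all reachable from the state $q_0$ of its root. A state $q$ determines the filter values of a node and the state $q\cdot j$ of its $p_j$-child. Distinct siblings have distinct labels, and hence distinct states.

\paragraph{The theory.}
Start with the disjoint union of all $H_e$, the set $Q$, elements $o$ and $\alpha_{e,j}$, and infinitely many \emph{spare} elements. For $x\in H_e$, set $(x,\alpha_{e,j})=p_j(x)$ whenever $j$ is the least index giving that child. Close under pairing, creating a new element for every other pair. The resulting domain $\D$ satisfies (X1) and (X2). In fact the relation ``is a component of'' is acyclic on $\D$.

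Define the \emph{state} of $x\in\D$ to be $q$ if $x=(y,q)$ with $q\in Q$, and $q_0$ otherwise. For each $e$, add the following symbols to the signature.
\begin{itemize}
\item For each name $a$, a constant $a_e$ denoting the node of $H_e$ with that name.
\item For each filter symbol $F$, a predicate $F_e$. On $H_e$ it is $F$. Elsewhere its value is given by the state.
\item For each $j$, a function $t_{e,j}$. For $x\in H_e$, it returns the $\alpha_{e,i}$ with $(x,\alpha_{e,i})=p_j(x)$. For any other $x$, of state $q$, it returns $q\cdot j$.
\end{itemize}
This defines $\X$. Let $\Phi_e$ be the instance of $S$ with control variable $x$, terms $a_e$, filters $F_e(x)$ and patterns $(x,t_{e,j}(x))$.

The frame induced by $\Phi_e$ is the disjoint union of $H_e$ and a remainder in which every node generates a copy of a subtree of $J$. Every finite part of the remainder maps into $J^\omega$ as in Lemma~\ref{l:transfer}. If machine $e$ halts, there is a solution inside $H_e$. If it does not, a solution would transfer to $M_\infty+J^\omega$, which has none. So $\Phi_e$ is satisfiable if and only if machine $e$ halts.

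\paragraph{Verification of (X3).}
It suffices to decide conjunctions of flat literals: equations and disequations between variables, possibly negated predicates on variables, and equations $z=f(\vec x)$. Let $E$ be the finite set of indices $e$ that occur. Call an element \emph{inner} if it is $o$, lies in $Q$, or is in $H_e$ or among the $\alpha_{e,j}$ for some $e\in E$. Call it \emph{outer} otherwise.

The constants and the values of the $t_{e,j}$ that occur are inner, and so are the components of an inner pair. With pairing read as a relation, the inner structure is definable in the disjoint union of the $H_e$, $e\in E$, and a finite set. Its first-order theory is therefore decidable, uniformly in $E$.

Guess which variables are equal, merge them, and require the others to be distinct. Guess which variables are outer. For each outer variable, guess its state and whether it is a pair, giving non-pairs the state $q_0$. Every literal now becomes a truth value or a condition on inner variables, except for the equations $z=(x,y)$ with $z$ outer. For these equations, require that:
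\begin{itemize}
\item they form no cycle, and no two distinct ones share a left side or a right side;
\item $z$ is guessed to be a pair, with the state determined by $y$;
\item if $x$ and $y$ are both inner, then $(x,y)$ is not inner.
\end{itemize}
All these conditions are necessary, and their joint satisfiability can be decided in the inner structure.

They are also sufficient. Give each outer variable that is not a left side a spare element $s$ of its own, or the pair $(s,q)$ if it is guessed to be a pair of state $q$. Evaluate the other outer variables through their equations. The values obtained are outer and agree with the guesses. They are pairwise distinct, by induction along the equations and injectivity of pairing.

Hence $\SATX$ is decidable, which completes the proof of Theorem~\ref{t:weak}.

\end{document}
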